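# HOT SPOTS AND VORTEX STRUCTURES IN AN INCOMPRESSIBLE CURRENT-CARRYING CONDUCTOR: Results for the Untruncated Equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

From a three-mode model, Volkov and Iskoldsky predicted that hot spots can form in an incompressible conductor with constant transport coefficients, without a sausage instability. We prove that such spots form in the full axisymmetric magnetohydrodynamic equations, with unbounded contrast but by a different mechanism. A chain of vortex rings, given initially, carries the heat of the skin layer to isolated points of the axis. At magnetic Reynolds number $Rm$ the spots have relative radius of order $Rm^{-1/6}$. Their temperature exceeds the mean by a factor that reaches $Rm^{1/2}$ up to logarithms, with a matching upper bound. We also show that the current cannot focus on the axis and that a constant current has no axisymmetric instability threshold. A rising current has one. Its Rayleigh number is proportional to $dI^2/dt$, and the critical value lies between 3888 and 4366.

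## 1. Introduction

Volkov and Iskoldsky [1], [2] attributed the strata and hot spots of exploding wires to vortex rings, which in their model appear above a critical magnetic Rayleigh number and focus the current. A three-mode simulation gave $T_{max}=23.43\langle T\rangle$. Later work developed the analogy with Bénard convection, for a cylinder with a few modes [3] and for a rectangular conductor [4].

Several facts are known about the untruncated equations. An ideal incompressible column is unstable to axisymmetric interchange where $(B/r)^2$ increases outwards [5], and a uniform current is linearly unstable only to the kink [6]. Lei [7] proved a maximum principle for $B/r$ and global regularity in the whole space. Dai and Yang [8] recently constructed a current singularity on a ring, without viscosity or resistivity and hence without Joule heat. We know of no proof that hot spots form in the dissipative equations, or of their size and contrast.

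Our main result, Theorem 3, supplies this proof. Theorem 1, a short consequence of Lei's principle, shows why a new mechanism is needed. Theorem 2 gives the threshold that replaces the one in [1], [2].

## 2. Mathematical techniques

**2.1.** The liquid fills a fixed cylinder of radius $r_0$. The flow is axisymmetric, has no swirl and no net axial flux, and has period $2\pi/k$ in $z$. The units of length, velocity and current are $r_0$, $U$ and $I_*$. The field unit is $B_*=\mu_0I_*/2\pi r_0$, and the temperature rise $T$ is measured in units of $B_*^2/\mu_0\rho c_p$.

Write $\mathbf B=r\Pi\,\mathbf e_\varphi$, $D_t=\partial_t+\mathbf u\cdot\nabla$ and $\mathcal L=\partial_r^2+\frac3r\partial_r+\partial_z^2$. The equations are

$$D_t\mathbf u+\nabla P=\nu\Delta\mathbf u-Ar\Pi^2\mathbf e_r,\qquad \nabla\cdot\mathbf u=0,\qquad D_t\Pi=\eta\mathcal L\Pi, \tag{1}$$

$$D_tT=\kappa\Delta T+\eta|\mathbf j|^2+\frac{2\nu}{A}|\mathsf S|^2,\qquad \mathbf j=-r\Pi_z\mathbf e_r+(2\Pi+r\Pi_r)\mathbf e_z. \tag{2}$$

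Here $\mathsf S$ is the rate of strain and $A=B_*^2/\mu_0\rho U^2$. The viscosity $\nu>0$, magnetic diffusivity $\eta=1/Rm>0$ and thermal diffusivity $\kappa\ge0$ are constant. The wall $r=1$ is impermeable, stress-free and thermally insulating. On it $\Pi=I(t)$, the prescribed total current. Integrals, norms $\|\cdot\|_p$ and averages $\langle\cdot\rangle$ refer to the volume of one period.

**2.2.** Let $r\Omega$ be the vorticity and $\psi=r^2\phi$ the stream function, with $u_r=-\psi_z/r$ and $u_z=\psi_r/r$. Then

$$D_t\Omega=\nu\mathcal L\Omega-A\partial_z\Pi^2,\qquad -\mathcal L\phi=\Omega,\qquad \Omega=\phi=0\ \text{ at } r=1. \tag{3}$$

The operator $\mathcal L$ is the Laplacian in five dimensions, so the maximum principle applies [7]. Since $\mathcal L=\Delta+\frac2r\partial_r$, integration by parts gives

$$\int h\mathcal Lh=-\int|\nabla h|^2-2\pi\int h^2\big|_{r=0}\,dz+\int_{r=1}(hh_r+h^2). \tag{4}$$

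In the same way, if $h=0$ on the wall and $p\ge2$,

$$\int|h|^{p-2}h\,\mathcal Lh\le-(p-1)\int|h|^{p-2}|\nabla h|^2. \tag{5}$$

In particular,

$$\frac{d}{dt}\|\Omega\|_2^2+\nu\|\nabla\Omega\|_2^2\le\frac{A^2}{\nu}\|\Pi^2-I^2\|_2^2. \tag{6}$$

As in [7], the maximum principle and (6) bound $\mathbf u$ in $H^1$ on every finite interval. The usual local solution with smooth data is therefore global, and it is smooth for $t>0$.

**2.3.** We use two standard estimates.

- Suppose $h$ is bounded and $h_t+\mathbf b\cdot\nabla h=\Delta h$ in a parabolic cylinder of fixed size, with $\mathbf b$ bounded. Then $|\nabla h|$ in a smaller cylinder is bounded in terms of these two bounds. The same holds at a smooth boundary with Dirichlet data bounded in $C^{2,1}$ ([9], chapter IV).
- A solenoidal field $\mathbf w$ that is tangent to the wall and has no net axial flux satisfies $\|\mathbf w\|_{W^{1,p}}\le C_p\|\nabla\times\mathbf w\|_p$ for $1<p<\infty$ [10].

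**2.4.** Let $N=k^2-\partial_r^2-\frac3r\partial_r$, with a Dirichlet condition at $r=1$. Let $\lambda$ be the lowest eigenvalue of $N\phi_*=\lambda r^2\phi_*$, and normalize $\phi_*(0)=1$. Put

$$f=r^2\phi_*,\qquad \Psi=f(r)\sin kz,\qquad \Omega_*=\lambda\Psi .$$

The flow $\mathbf V$ with stream function $\Psi$ is a chain of counter-rotating vortex rings. It is a steady Euler flow, because $\mathbf V\cdot\nabla\Omega_*=0$. In the plane $z=0$ it is directed towards the point $O=(r=0,\,z=0)$.

Since $\phi_*>0$ inside and $\phi_*'(1)<0$, we have $f\asymp r^2(1-r)$, where $\asymp$ denotes two-sided bounds with fixed constants. Define

$$R(r)=\int_r^{1/2}\frac{s\,ds}{kf(s)},\qquad\text{so that}\qquad \mathbf V\cdot\nabla R=\cos kz. \tag{7}$$

Near the axis $R=-k^{-1}\ln r+O(1)$. Near the wall $R=(k|f'(1)|)^{-1}\ln(1-r)+O(1)$.

## 3. Discussion

**3.1.** In [2] the spots are heated by a current that contracts towards the axis, while the effective resistance grows sharply. Equations (1) restrict both effects.

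**Theorem 1.** *Let $M$ be the larger of $\sup|\Pi(\cdot,0)|$ and $\max_{s\le t}|I(s)|$. For all $A,\nu,\eta$ and all smooth initial data:*

*(i) The current through a coaxial disc of radius $r$ is at most $Mr^2$, and $|\mathbf j|\le2M$ on the axis.*

*(ii) The axial electric field $E$ at the wall, averaged over $z$, satisfies $|\int_0^tE\,ds|\le(2\eta t+1)M$.*

*(iii) If $I$ is constant for $t\ge t_0$, then $\Pi-I$ and $\mathbf u$ decay exponentially in $L^2$, and*

$$0\le\eta\int_{t_0}^\infty\big(\langle|\mathbf j|^2\rangle-4I^2\big)\,dt\le\tfrac12\langle(\Pi-I)^2\rangle\big|_{t_0}.$$

*Proof.* The maximum principle gives $|\Pi|\le M$. The enclosed current is $r^2\Pi$, and $\mathbf j=2\Pi\mathbf e_z$ on the axis. This proves (i).

Let a bar denote the average over $z$. Then $E=\eta(2I+\bar\Pi_r|_{r=1})$, and averaging the equation for $\Pi$ gives

$$E=2\eta\bar\Pi|_{r=0}+\tfrac12\,d\langle\Pi\rangle/dt .$$

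This proves (ii).

For constant $I$, (4) gives $\frac12\frac d{dt}\|\Pi-I\|_2^2\le-\eta\|\nabla\Pi\|_2^2$. Poincaré's inequality and (6) then give the decay. Finally, $|\mathbf j|^2=r^2|\nabla\Pi|^2+r^{-1}\partial_r(2r^2\Pi^2)$, so $\langle|\mathbf j|^2\rangle-4I^2=\langle r^2|\nabla\Pi|^2\rangle$. This gives the bound in (iii). ∎

If the current is initially uniform, $2M$ is the density of the peak current spread uniformly, and $2\eta M$ is its Ohmic field. Focusing on the axis and a threshold at constant current are therefore absent from the full equations.

**3.2.** Vortex rings can nevertheless grow spontaneously, because a rising current makes $\Pi$ increase outwards. Let $I=(2Gt)^{1/2}$ for $t\ge1$, and let $\Pi_0(r,t)$ be the field in the liquid at rest. Define

$$Ra=\frac{AG}{2\nu\eta^2}=\frac{r_0^4}{4\mu_0\rho\,\tilde\nu\tilde\eta^{2}}\,\frac{dB_w^2}{d\tilde t}, \tag{8}$$

where $B_w$ is the field at the wall and tildes mark dimensional quantities. Let $\xi_n$ be the positive zeros of $J_1$.

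**Theorem 2.** *There is a number $Ra_c(k)$, independent of $\nu/\eta$, with the following property. For $Ra<Ra_c(k)$, all linear perturbations of wave number $k$ decay exponentially. For $Ra>Ra_c(k)$, some perturbations introduced at any sufficiently late time grow exponentially. Moreover,*

$$\frac{k^2}{3(\xi_1^2+k^2)^3}\le\frac1{Ra_c(k)}\le\sum_{n\ge1}\frac{k^2}{3(\xi_n^2+k^2)^3},\qquad 3888\le\min_kRa_c\le\frac{81}{4}\xi_1^4<4366. \tag{9}$$

*Proof.* Put $\Omega=a(r,t)\sin kz$ and $\Pi-\Pi_0=I^{-1}b(r,t)\cos kz$. The linearized equations are

$$a_t=-\nu Na+2Ak\frac{\Pi_0}{I}\,b,\qquad b_t=-\eta Nb+\frac b{2t}+krI\,(\partial_r\Pi_0)\,N^{-1}a. \tag{10}$$

The function $\Theta=I(\Pi_0-I)$ vanishes on the wall and satisfies $\Theta_t=\eta\mathcal L\Theta-G+\Theta/2t$. It therefore tends in $C^2$ to $-G(1-r^2)/8\eta$. Hence $\Pi_0/I\to1$ and $I\partial_r\Pi_0/r\to G/4\eta$ uniformly. At late times both coupling coefficients in (10) are nonnegative. Since $N^{-1}$ and $e^{-tN}$ preserve positivity, (10) then obeys a comparison principle.

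For small real $s$, consider

$$K_s=\frac{AGk^2}{2\eta}\,N^{-1}(\nu N+s)^{-1}(\eta N+s)^{-1}r^2 .$$

This operator is compact, positivity improving and symmetrizable. Its largest eigenvalue $\sigma(s)$ is continuous in $s$ and has a positive eigenfunction $\phi$. Define $1/Ra_c(k)$ as the largest eigenvalue of $k^2N^{-3}r^2$, so that $\sigma(0)=Ra/Ra_c$. With $q=\sigma(s)^{-1/2}$, put

$$b_s=q\,\frac{kG}{4\eta}(\eta N+s)^{-1}r^2\phi,\qquad a_s=2qAk\,(\nu N+s)^{-1}b_s=N\phi .$$

Both functions are positive and have nonzero slope at the wall. The pair $e^{st}(a_s,b_s)$ solves the limiting form of (10) with both couplings multiplied by $q$.

If $Ra>Ra_c$, choose $s>0$ with $q<1$. The pair is then a growing subsolution at late times. If $Ra<Ra_c$, choose $s<0$ with $q>1$. Then $t^{1/2}e^{st}(a_s,b_s)$ is a decaying supersolution, and a multiple of it bounds any given solution in absolute value.

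In $L^2(r^3dr)$ the operator $N$ has eigenfunctions $J_1(\xi_nr)/r$ and eigenvalues $\xi_n^2+k^2$. Two classical identities are ([11], §§5.14, 15.51)

$$\int_0^1r^3J_1^2(\xi_nr)\,dr=\frac13\int_0^1rJ_1^2(\xi_nr)\,dr,\qquad \sum_n\xi_n^{-4}=\frac1{192}.$$

By the first, the positive operator $k^2N^{-3/2}r^2N^{-3/2}$ has diagonal elements $k^2/3(\xi_n^2+k^2)^3$. Its largest eigenvalue, $1/Ra_c$, lies between the first element and the trace. The maximum of the $n$th element over $k$ is $4/(81\xi_n^4)$, and the second identity completes (9). ∎

The upper bound for $Ra_c$ is least at $k=\xi_1/\sqrt2$, that is, at the period $2.32\,r_0$. This is the spacing of the strata obtained in [2]. If the diffusion terms are omitted from the limiting form of (10), then $a_{tt}\propto r^2N^{-1}a$, and the fastest mode is $a\propto f$. The chain of 2.4 thus has exactly the shape of the ideal unstable mode.

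**3.3.** We now pass a current pulse through a conductor that contains such a chain. Put

$$\delta=\eta^{1/2},\qquad \ell=\eta^{1/6},\qquad \Lambda=\ln\frac1\eta,$$

$$t_*=R(\ell)-R(1-\delta)=\frac\Lambda k\Big(\frac16+\frac1{2|f'(1)|}\Big)+O(1).$$

Fix $k>0$ and $0<\gamma<1$. Fix any smooth current $I(t)$ that is constant near $t=0$, has bounded derivative, and satisfies $|I|\le1$ and $I(1)\ne I(0)$. Initially the current is uniform, $\Pi=I(0)$, and $T=0$. The initial $\Omega$ is smooth, odd in $z$, zero on the wall, and satisfies $\|\Omega-\Omega_*\|_\infty\le\eta^\gamma$. Positive constants $c,C,c_0,C_0,\dots$ depend only on $k$, $\gamma$ and $I$.

**Theorem 3.** *Suppose that $\eta$ is sufficiently small and*

$$\kappa\le c_0\eta,\qquad \nu\le\eta^\gamma\min(1,A),\qquad A\le\eta^\gamma\max\big(\eta^{1/2},\,\nu\eta^{-1/6}\big). \tag{11}$$

*Let $T_\ell(x)$ be the mean of $T$ over the liquid within distance $C_0\ell$ of $x$. At $t=t_*$ the solution of (1), (2) satisfies:*

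*(i) $c\le T_\ell(O)\le C\Lambda$.*

*(ii) $c\,\delta\le\langle T\rangle\le C\Lambda(\delta+\nu/A)$.*

*(iii) $T_\ell\to0$ as $\eta\to0$, uniformly outside any fixed neighbourhood of $O$.*

At resolution $\ell$ there is thus exactly one hot spot per period. It lies on the axis, and its heat density is at least of order $B_*^2/\mu_0$. Two ranges of (11) are of particular interest.

*Small viscosity.* If also $\nu\le A\delta$, then

$$c\,\frac{Rm^{1/2}}{\ln Rm}\le\frac{T_\ell(O)}{\langle T\rangle}\le C\,Rm^{1/2}\ln Rm . \tag{12}$$

An example is $\gamma=1/4$, $A=\eta^{3/4}$, $\nu=\eta^{3/2}$. It admits the ordering $\nu\ll\kappa\ll\eta$ of liquid metals.

*Weak vortices.* Take $\gamma<1/12$, $\nu=\eta^\gamma$ and $A=\eta^{2\gamma-1/6}$. The initial speed is then a vanishing fraction $A^{-1/2}$ of the Alfvén speed. Even so, $T_{max}/\langle T\rangle\ge c\,Rm^{1/6-\gamma}/\ln Rm$.

The proof occupies 3.4–3.7. We write $\theta=\Pi-I(0)$ and $\mathbf w=\mathbf u-\mathbf V$. We split $T=T_J+T_\nu$ into the nonnegative parts produced by the Joule and viscous sources. By uniqueness, $\Omega$ remains odd in $z$.

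**3.4.** It is classical that a skin layer is heated to an energy density of order $B^2/\mu_0$ [12]. We need a version valid in a moving liquid. Suppose that on $[0,t_1]$, with $t_1\le t_*$,

$$|\mathbf w(x,t)-\mathbf w(y,t)|\le\varepsilon\,(|x-y|+\delta)\quad\text{for all }x,y,\qquad \varepsilon\le1. \tag{13}$$

We claim that on this interval

$$|\nabla\theta|\le C/\delta,\qquad \int\theta^2+\eta\int_0^t\!\!\int|\nabla\theta|^2\le C\delta t. \tag{14}$$

Regard $\theta$ as a function in five dimensions and extend it by zero to $t<0$. The lifted velocity has increments at most $C(|x-y|+\delta)$. For a point at distance at least $\delta$ from the wall, pass to the frame that follows its trajectory. For a nearer point, follow the closest wall point, whose motion is axial and leaves the domain unchanged.

Now measure lengths in units of $\delta$. In a parabolic cylinder of fixed size the equation has unit diffusivity and bounded drift, and $|\theta|\le2$. The gradient bound follows from 2.3. It bounds $\eta$ times the wall term in (4) by $C\delta$, which gives the rest of (14).

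Since $|\mathbf j|^2\le8+2|\nabla\theta|^2$, the maximum principle and the heat balance give

$$T_J\le C\Lambda,\qquad \int(T_J+\theta^2)\le C\delta\Lambda. \tag{15}$$

For a lower bound, let $t_1\ge1$ and put

$$Q=\{c_1\delta\le1-r\le C_1\delta,\ \ 1/8\le kz\le1/4\}.$$

On a fixed time interval ending at $t=1$ we have $|I(t)-I(0)|\ge2m$ for some $m>0$. For small $c_1$, the gradient bound gives $|\theta|\ge m$ at $1-r=c_1\delta$. By the integral bound in (14), at each such time $Q$ contains a radius where $\int\theta^2dz\le C/C_1$. Take $C_1$ large and apply the Cauchy–Schwarz inequality between the two radii. This gives $\int_Q\theta_r^2\ge c/\delta$. As $|\mathbf j|^2\ge\frac12r^2|\nabla\theta|^2-4$, we obtain

$$\eta\int_0^1\!\!\int_Q|\mathbf j|^2\ge c\,\delta. \tag{16}$$

**3.5.** Next we show that the chain survives viscosity and the Lorentz force until $t_*$. Assume (13) with $\varepsilon=1$. Put $F=\Pi^2-I(0)^2$, so that $|F|\le2|\theta|$. Split $\Omega=\Omega_0+\Omega_1$, where both parts vanish on the wall and

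$$(D_t-\nu\mathcal L)\Omega_0=0,\qquad (D_t-\nu\mathcal L)\Omega_1=-AF_z,\qquad \Omega_1|_{t=0}=0 .$$

The norms $\|\Omega_0\|_p$, $2\le p\le\infty$, do not increase.

We bound $\Omega_1$ in two ways. First, the maximum principle and (14) give $\|\Omega_1\|_\infty\le CA\Lambda/\delta$. Second, let $p\ge2$ and $Z=\|\Omega_1\|_{3p}$. Multiply the equation by $|\Omega_1|^{p-2}\Omega_1$ and integrate the source by parts. Inequality (5) and Sobolev's inequality for $|\Omega_1|^{p/2}$ give

$$\frac d{dt}\|\Omega_1\|_p^p+c_p\nu Z^p\le\frac{C_pA^2}{\nu}\int F^2|\Omega_1|^{p-2}\le\frac{C_pA^2}{\nu}Z^{p-2}(\delta\Lambda)^{2/3}.$$

The last step uses Hölder's inequality, (14), the boundedness of $F$, and $1-\frac{p-2}{3p}>\frac23$. The norm $\|\Omega_1\|_p\le CZ$ therefore decreases whenever it exceeds $C_p(A/\nu)(\delta\Lambda)^{1/3}$. By (11), one of the two bounds yields

$$\|\Omega_1\|_p\le C_p\Lambda\eta^\gamma . \tag{17}$$

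We now use Arnold's comparison of energy and enstrophy [13]. The force $AI(0)^2r\mathbf e_r$ is a gradient, so

$$\tfrac12\frac d{dt}\|\mathbf u\|_2^2=-\nu\|r\Omega\|_2^2-A\int rFu_r .$$

The right side has magnitude at most $C\nu+CA(\delta\Lambda)^{1/2}\le C\eta^\gamma$, because $A\le\eta^{\gamma-1/6}$. Hence

$$\big|\|\mathbf u\|_2^2-\|\mathbf V\|_2^2\big|\le C\Lambda\eta^\gamma,\qquad \|\Omega\|_2^2\le\|\Omega_*\|_2^2+C\Lambda\eta^\gamma. \tag{18}$$

We have $\|\mathbf u\|_2^2=\int\psi\Omega$, and the map $\Omega\mapsto\psi$ is symmetric, positive and compact. On functions odd in $z$, expansion in $\sin nkz$ shows that its largest eigenvalue is $1/\lambda$. This eigenvalue is simple, with eigenfunction $\Omega_*$. Write $\Omega=\alpha\Omega_*+\Omega^\perp$ orthogonally. The spectral gap gives

$$c\|\Omega^\perp\|_2^2\le\|\Omega\|_2^2-\lambda\|\mathbf u\|_2^2\le C\Lambda\eta^\gamma .$$

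Then (18) gives $|\alpha^2-1|\le C\Lambda\eta^\gamma$, and $\alpha$ stays near $+1$ by continuity.

Thus $\zeta=\Omega_0-\Omega_*$ is bounded and $\|\zeta\|_2^2\le C\Lambda\eta^\gamma$. By interpolation, (17) and 2.3,

$$\|\mathbf w\|_\infty\le C\|\Omega-\Omega_*\|_4\le C(\Lambda\eta^\gamma)^{1/4}.$$

Moreover, $\zeta$ vanishes on the wall and satisfies

$$(D_t-\nu\mathcal L)\zeta=-\mathbf w\cdot\nabla\Omega_*+\nu\mathcal L\Omega_* .$$

Hence $\|\zeta\|_\infty\le C\Lambda^{5/4}\eta^{\gamma/4}$. Together with (17), this gives

$$\|\mathbf w\|_{W^{1,p}}\le C_p\,\eta^{\gamma/5}. \tag{19}$$

Fix $p>45/\gamma$. Morrey's inequality turns (19) into (13) with constant $C\eta^{\gamma/5}\delta^{-3/p}\le\eta^{\gamma/6}$. The best constant in (13) is continuous in time and small at $t=0$. Therefore (13) holds on all of $[0,t_*]$ with $\varepsilon=\eta^{\gamma/6}$, and (14)–(19) hold as well.

The component $w_r$ vanishes on the axis and the wall, and $w_z$ vanishes where $\sin kz=0$. With $d=\min(r,1-r)$, it follows that

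$$|w_r|\le\varepsilon(d+\delta),\qquad |w_z|\le C\varepsilon(|\sin kz|+\delta). \tag{20}$$

**3.6.** We now follow the heat (16) to the axis. Layers of width $\eta^{1/2}$ along the separatrices of a prescribed cellular flow go back to Childress [14], and have been studied with random trajectories, for example in [15]. Here the flow converges on the axis, where $\Psi\asymp r^2z$. The layer $\Psi\asymp\delta$ therefore opens into a ball of radius $\delta^{1/3}=\ell$.

The function $T_J$ is the density of particles that are released at the rate $\eta|\mathbf j|^2$ and move by $dX=\mathbf u\,dt+\sqrt{2\kappa}\,d\mathcal W$. Here $\mathcal W$ is a Brownian motion, and the particles are reflected at the wall. Consider one released in $Q$ at a time $t_0\le1$, and mark its initial values by a subscript 0. Then $\Psi_0\asymp\delta$ and $R_0=R(1-\delta)+O(1)$.

Put $Y=\ln\Psi$. Let $\tau$ be the first time at which $|Y-Y_0|=1$, or $kz=\pi/3$, or $t=t_*$. Before $\tau$ we have $\Psi\asymp\delta$. Hence $f$, $d$ and $\sin kz$ are all at least $c\delta$, and the particle does not meet the wall. Define $g(r)=\delta^2/f^2+f^2$. For $H=Y$ and $H=R$, (20) and $\sin kz=\Psi/f$ give

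$$|\mathbf w\cdot\nabla H|\le C\varepsilon,\qquad |\nabla H|^2+|\Delta H|\le C\Big(\frac1{d^2}+\frac1{\sin^2kz}\Big)\le\frac{Cg}\eta,\qquad 1-\cos kz\le Cg. \tag{21}$$

Let $\Gamma(r)$ satisfy $d\Gamma/dR=g$. Its oscillation on the set $\{f\ge c\delta\}$ is at most

$$C+C\delta^2\int_{c\delta}^{1}y^{-3}dy+C\delta^2\int_{c\delta^{1/2}}^{1}r^{-5}dr\le C .$$

Also $|\Delta\Gamma|\le Cg/d^2\le Cg/\eta$. For small $c_0$ and $\eta$, therefore,

$$(\mathbf u\cdot\nabla+\kappa\Delta)\Gamma\ge g\,(\cos kz-C\varepsilon-Cc_0)\ge g/4 .$$

Itô's formula now gives a bound independent of the long travel time:

$$\mathbb E\int_{t_0}^\tau g\,dt\le C. \tag{22}$$

Consider the processes $Y-Y_0$ and $R-R_0-\int_{t_0}^t\cos kz\,ds$, stopped at $\tau$. By (7), (21) and (22), each is the sum of a drift with expected total variation at most $C(\varepsilon\Lambda+c_0)$ and a martingale with variance at most $Cc_0$. Fix a small $\beta>0$, and then take $c_0$ and $\eta$ small. The inequalities of Markov and Doob show that, with probability at least $1/2$, both processes stay within $[-\beta,\beta]$ and $\int_{t_0}^\tau(1-\cos kz)\,dt\le C$.

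On this event $R_0-\beta\le R\le R(\ell)+C$. In that range $f\ge e^{-C\beta}f_0$. Indeed, near the wall $f$ increases with $R$ and $d\ln f/dR$ is bounded, while elsewhere in the range $f\ge c\ell^2\gg\delta$. Consequently

$$\sin kz=\Psi/f\le e^{C\beta}/4<\sin(\pi/3).$$

Neither of the first two stopping conditions occurs, so $\tau=t_*$. At that time $R=R(\ell)+O(1)$. This means $r\asymp\ell$ and $z\asymp\delta/\ell^2=\ell$.

At least half of the heat (16) thus lies within a distance $C_0\ell$ of $O$. This ball has volume of order $\delta$, so $T_\ell(O)\ge c$.

The viscous heat is controlled by (2) and (19), which give $\|T_\nu\|_{p/2}\le C\Lambda\nu/A$. Its mean over any ball of radius $C_0\ell$ is at most $C\Lambda\eta^{\gamma-1/p}$, which tends to zero. With (15) and (16), this proves (i) and (ii).

**3.7.** It remains to exclude other spots. The quantity $e=T_J+\theta^2$ vanishes initially and satisfies

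$$D_te\le\kappa\Delta T_J+\eta\mathcal L\theta^2+8\eta .$$

Let $W$ be smooth and axisymmetric, with $0\le W\le1$ and $W=0$ near the wall. Integrate by parts. The axis term is nonpositive and $|W_r|/r\le|\nabla^2W|$, so

$$\frac d{dt}\int eW\le\int e\,\big(D_tW+C\eta|\nabla^2W|\big)+C\eta. \tag{23}$$

Call $W$ *negligible* if $\int eW\le C\delta\eta^{c}$ on $[0,t_*]$. By (15) and (23), $W$ is negligible whenever the bracket in (23) is at most $C\eta^c$ plus a fixed multiple of negligible weights. Let $\chi$ be smooth and nondecreasing, equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$. We construct three negligible weights.

*Away from the separatrices.* Take $W_1=\chi(2|\Psi|\delta^{-9/10}-1)$. By (20), $|\mathbf u\cdot\nabla\Psi|\le C\varepsilon(|\Psi|+\delta)$. The bracket is therefore at most $C(\varepsilon+\delta^{1/5})$.

*Ahead of the heat front.* Take $W_2=\chi\big(R-R(1-\delta)-t-\Lambda/31k\big)$. Since $R(\delta^{2/5})-R(\ell)=\Lambda/30k+O(1)$, we have $W_2=1$ for $r\le\delta^{2/5}$. By (7), $(\partial_t+\mathbf V\cdot\nabla)W_2\le0$. Where $W_2$ varies, $d\ge\delta\eta^{-c}$. The bracket is therefore at most $C(\varepsilon+\eta^{2c})$.

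*Near the other axial stagnation point, $O'=(0,\pi/k)$.* Take $W_3=\chi(-2\cos kz)\,\chi(2-4r)$. On its support $V_r\ge0$, so $V_r\partial_rW_3\le0$. Where $\partial_zW_3\ne0$, we have $r\le1/2$ and $|\sin kz|\ge\sqrt3/2$. There either $r\le\delta^{2/5}$ or $|\Psi|\ge c\delta^{4/5}$, and in both cases $W_1+W_2\ge1$. The bracket is therefore at most $C(W_1+W_2+\varepsilon+\eta)$.

Apart from an amount $o(\ell^3)$, all the Joule heat thus lies in the set $|\Psi|\le\delta^{9/10}$ and outside a fixed neighbourhood of $O'$. Away from $O$ and $O'$, this set lies within $O(\delta^{9/20})$ of the wall, the axis or the planes $\sin kz=0$. It fills a fraction $O(\delta^{9/20}/\ell)=O(\delta^{7/60})$ of any ball of radius $C_0\ell$ there. Since $T_J\le C\Lambda$, and $T_\nu$ was treated in 3.6, statement (iii) follows. ∎

**3.8.** The X-ray observations discussed in [2] show bright rings that collapse on the axis and leave spots in the planes of the strata. Section 3.6 gives the same sequence: a heated ring contracts near the plane $z=0$ according to $R(r)=R(1-\delta)+t+O(1)$. The heat is imported. By Theorem 1, the Joule heat released on the axis itself is at most $4\eta t_*$ per unit volume.

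This resemblance is only qualitative, as a rough estimate shows. For the copper wire of [2], $r_0=0.29$ mm, and the circuit data give a peak current of about 20 kA. Then $dB_w^2/d\tilde t\lesssim3\cdot10^7\ \mathrm{T^2\,s^{-1}}$. For the melt take $\rho\approx8\cdot10^3\ \mathrm{kg\,m^{-3}}$, $\tilde\nu\approx5\cdot10^{-7}\ \mathrm{m^2\,s^{-1}}$ and $\tilde\eta\approx0.17\ \mathrm{m^2\,s^{-1}}$. Formula (8) gives $Ra\lesssim4\cdot10^2$, about a tenth of the critical value. The waveform differs from that of Theorem 2, so this is only an indication. It suggests that the strata in that wire involve effects outside the model, such as a temperature-dependent resistivity [16].

## 4. Conclusion

The prediction of [2] that hot spots need no compressibility, variable coefficients or deformation of the boundary holds for the untruncated equations. The single computed contrast of 23 is replaced by a proved, unbounded one, which in the range of (12) equals $Rm^{1/2}$ up to logarithms. The spots have radius of order $r_0Rm^{-1/6}$ and appear after a time of order $(r_0/U)\ln Rm$.

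The explanation changes in two respects. The vortices concentrate heat on the axis, where they cannot concentrate current. Their growth is governed by $dI^2/dt$, and a constant current of any size cannot sustain them.

The results assume axial symmetry, a stress-free wall and a prescribed current. Theorem 3 is asymptotic in $Rm$, and its constants have not been evaluated. It takes the vortex chain as initial data. We have not proved that the instability of Theorem 2 saturates in such a chain.
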